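\documentclass[11pt,letterpaper]{article}

\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\declaretheorem[name=Theorem,parent=section]{theorem}
\declaretheorem[name=Definition,sibling=theorem]{definition}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}

\newcommand{\cale}{\ensuremath{\mathcal{E}}}
\newcommand{\cald}{\ensuremath{\mathcal{D}}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\lev}{\mathit{level}}
\newcommand{\spread}{\mathit{spread}}
\newcommand{\elim}{\mathit{elim}}

\title{A Manipulation Dichotomy for Scoring Elimination Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Every scoring rule has an elimination version, which repeatedly removes a
candidate with the lowest score and recounts the ballots. Single transferable
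vote, the elimination version of plurality, has been known since 1991 to be
NP-hard to manipulate for a single voter. The same was later shown for the
elimination versions of Borda, veto, and rules that reward only a constant
number of positions. We settle the general case: Manipulation by one voter is
NP-complete for the elimination version of \emph{every} polynomial-time uniform
scoring rule whose long scoring vectors are nontrivial. So is winner
determination under parallel-universe tie-breaking. One and the same election is
hard for all these rules.

We then classify all multistage scoring rules, in which each round has its own
scoring vector and removes a prescribed number of candidates. For an explicit
parameter $\kappa(m)$ of the rule, manipulation with $m$ candidates is solvable
in time $m^{O(\kappa(m))}$ times a polynomial, and is NP-complete if $\kappa$ is
polynomially large. Unless SAT has subexponential algorithms at infinitely many
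input lengths, there are no other NP-complete cases.
\end{abstract}

\section{Introduction}\label{s:intro}

Many elections are counted in rounds. The weakest candidates drop out, the
ballots are recounted without them, and this continues until one candidate is
left. We study the \emph{manipulation problem} for such elections, in which one
voter, who knows all other ballots, looks for a ballot that makes her favorite
candidate win.

This problem goes back to \citet{btt}, whose greedy algorithm solves it for
every scoring rule that is counted only once. A scoring rule specifies, for each
number $r$ of candidates, coefficients $\alpha_1\ge\dots\ge\alpha_r$, and a ballot
gives $\alpha_t$ points to its $t$th choice. The \emph{elimination version} of the
rule \citep{smith} removes one lowest-scoring candidate per round. Plurality
yields single transferable vote (STV), Borda yields Baldwin's rule, and veto
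yields a form of Coombs' rule. \citet{bo} proved that manipulating STV is
NP-complete. So elimination can turn an easy rule into a hard one.

How general is this effect? \citet{el} proved hardness for several protocols that
combine rounds of different rules, and conjectured that many elimination-style
rules are hard to manipulate; see also \citet{nw}. \citet{nwx} proved hardness for
Baldwin's rule. \citet{dnw} asked whether elimination always makes manipulation
intractable. They gave an artificial counterexample that is not a scoring rule,
and proved hardness for veto and for rules in which only a constant number of
positions earn points. They also showed how to inherit hardness from a
one-round scoring rule, but that helps only for coalitions, since one voter can
manipulate every such rule efficiently. To our knowledge the other scoring rules
have remained open, including Dowdall's rule $(1,\frac12,\dots,\frac1r)$ and the
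rule that approves of the top half of each ballot.

Related problems have likewise been treated one rule at a time. Deciding
whether a candidate wins for \emph{some} way of breaking ties is NP-complete for
STV, Baldwin, and Coombs \citep{crx,mnw,bbp}. Recently, \citet{hmsv} showed that
for STV with $N$ voters, the margin of victory and the cost of bribery are
NP-hard to approximate within $N^{1-\varepsilon}$.

We prove all of these hardness results for the elimination version of every
scoring rule with nontrivial vectors. For pure scoring rules we obtain a
dichotomy: Manipulating the elimination version is NP-complete, unless the rule
ignores the ballots altogether.

We go on to classify all \emph{multistage scoring rules}. Here each round has its
own scoring vector and removes a prescribed number of candidates. The
\emph{capacity} of a round is the smallest of three numbers: how many candidates
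leave, how many stay, and the largest $d$ for which each of the first $d$
positions is worth more than each of the last $d$. Let $\kappa(m)$ be the sum of
the capacities of the rounds used for $m$ candidates. Manipulation is
\begin{enumerate}
\item solvable in polynomial time if $\kappa$ is bounded,
\item solvable in quasipolynomial time if $\kappa$ is polylogarithmic, and
\item NP-complete if $\kappa$ is polynomially large.
\end{enumerate}
The last two conditions are also necessary, assuming that SAT is sufficiently
hard at all large input lengths. We do not determine exactly which of the
quasipolynomial cases are in P. Our model also does not include rules such as
Nanson's, where the number of candidates removed in a round depends on the
ballots.

Our proof builds on two ideas from the dichotomy of \citet{hhs} for control by
adding voters. The first is their way of realizing scores under an arbitrary
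scoring vector: Start with votes that treat all candidates equally, and move
points from one candidate to another by swapping the two. They need equal
treatment on just one candidate set, and cyclic shifts provide it. We need it on
the exponentially many sets that a count can reach. Our main tool,
Lemma~\ref{l:realize}, provides such votes, and with them makes every scoring
vector behave like Borda on all of these sets at once. The second idea is that of
\emph{partial reductions}, each of which works only for some numbers of
candidates, but which together cover all relevant numbers (see also
\citealp{bd}). We give one reduction for counts with many rounds and one for
counts with a single round of large capacity.

Section~\ref{s:prelim} defines multistage scoring rules.
Section~\ref{s:main} states and proves our results, except for the proof of
Lemma~\ref{l:realize}, which is in the appendix.

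\section{Preliminaries}\label{s:prelim}

Let $C$ be a set of $m\ge2$ candidates. A \emph{vote} is a linear order on $C$, and
a \emph{profile} is a multiset of votes. We write $V+v$ for the profile $V$ with the
vote $v$ added. A \emph{$B$-modification} of $V$ is a profile obtained from $V$ by at
most $B$ steps, each of which adds, deletes, or replaces one vote.

A \emph{scoring vector} of length $r$ is a vector $\alpha$ of rationals with
$\alpha_1\ge\dots\ge\alpha_r$. It is \emph{nontrivial} if $\alpha_1>\alpha_r$. For
$c\in S\subseteq C$, let $\pos_v(c,S)$ be the position of $c$ in the restriction of
the vote $v$ to $S$. If $|S|=r$, the \emph{score of $c$ in $S$} is
$\sum_{v\in V}\alpha_{\pos_v(c,S)}$. For nontrivial $\alpha$, let
\[
\spread(\alpha)=\max\{d \mid \alpha_d>\alpha_{r+1-d}\}.
\]
If the spread is $d$, then $1\le d\le r/2$, and all coefficients other than the
first $d$ and the last $d$ are equal.

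A \emph{schedule} for $m$ candidates consists of \emph{round sizes}
$m=r_1>r_2>\dots>r_{k+1}=1$ and nontrivial scoring vectors
$\alpha^1,\dots,\alpha^k$, where $\alpha^i$ has length $r_i$. Round $i$ removes
$e_i=r_i-r_{i+1}$ candidates. A \emph{run} on a profile is a chain
$C=S_1\supset\dots\supset S_{k+1}$ with $|S_i|=r_i$ such that, for each $i$, no member
of $S_i\setminus S_{i+1}$ has a higher score in $S_i$ under $\alpha^i$ than a member
of $S_{i+1}$. The run \emph{elects} the member of $S_{k+1}$. A \emph{tie-breaking
order} on $C$ selects one run, by deciding all comparisons between equal scores.

A \emph{multistage scoring rule} is given by a function that computes a schedule
for $m$ candidates in time polynomial in $m$. Its \emph{capacity} $\kappa$ and its
\emph{tie capacity} $\kappa'$ are
\[
\kappa(m)=\sum_{i=1}^k\min\{e_i,\,r_{i+1},\,\spread(\alpha^i)\},\qquad
\kappa'(m)=\sum_{i=1}^k\min\{e_i,\,r_{i+1}\}.
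\]
Note that $k\le\kappa(m)\le\kappa'(m)$. We call a function $h$ \emph{polynomially
large} if there is a $\delta>0$ such that $\max_{m'\le m}h(m')\ge m^\delta$ for all
sufficiently large $m$. We call it \emph{polylogarithmic} if $h(m)=O((\log m)^c)$ for
some constant $c$.

A \emph{generator} $f$ computes a scoring vector $f(r)$ of length $r$ in time
polynomial in $r$. It is \emph{pure} if each $f(r+1)$ arises from $f(r)$ by inserting
one coefficient \citep{bd,hhs}. The rule $\elim(f)$ removes one candidate per
round, and uses $f(r)$ when $r$ candidates remain. For $\elim(f)$ we also allow
trivial vectors, since these occur at short lengths in rules such as
$3$-approval. Runs are defined in the same way.

\section{A Manipulation Dichotomy for Elimination Rules}\label{s:main}

We consider two problems. In the first, one voter tries to steer the count. In
the second, only the breaking of ties does.

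\begin{definition}
Let $\cale$ be a multistage scoring rule or a rule $\elim(f)$.
$\cale$-\emph{Manipulation} is the following problem: Given a candidate set, a
profile $V$, a tie-breaking order, and a candidate $p$, is there a vote $v$ such
that the selected run on $V+v$ elects $p$? $\cale$-\emph{Winner} is the following
problem: Given a candidate set, a profile $V$, and a candidate $p$, does some run
on $V$ elect $p$?
\end{definition}

Both problems are clearly in NP. Our first main result concerns the removal of
one candidate at a time.

\begin{theorem}\label{t:dichotomy}
Let $f$ be a generator such that $f(r)$ is nontrivial for all sufficiently large
$r$. Then $\elim(f)$-Manipulation and $\elim(f)$-Winner are NP-complete. In
particular, for a pure generator, both problems are in P if all its vectors are
trivial, and both are NP-complete otherwise.
\end{theorem}

The second covers all schedules. Its last part uses the following hypothesis,
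which none of our other results need.
\begin{quote}
(H) There is a $\delta>0$ such that every deterministic algorithm for SAT, for all
sufficiently large $N$, takes at least $2^{N^\delta}$ steps on some input of length
at most $N$.
\end{quote}

\begin{theorem}\label{t:classification}
Let $\cale$ be a multistage scoring rule with capacity $\kappa$.
\begin{enumerate}
\item $\cale$-Manipulation is solvable in polynomial time if $\kappa$ is bounded, and
in quasipolynomial time if $\kappa$ is polylogarithmic.
\item $\cale$-Manipulation is NP-complete if $\kappa$ is polynomially large.
\item Assume (H). Then $\cale$-Manipulation is NP-complete only if $\kappa$ is
polynomially large, and is solvable in quasipolynomial time only if $\kappa$ is
polylogarithmic.
\end{enumerate}
The same statements hold for $\cale$-Winner with $\kappa'$ in place of $\kappa$.
\end{theorem}

For example, suppose that each round removes the worse half of the candidates.
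If the scoring vectors are strictly decreasing, manipulation is NP-complete. With
plurality or veto it is solvable in quasipolynomial time. The winner problem is
NP-complete for all vectors.

Our reductions also leave a large gap.

\begin{corollary}\label{c:gap}
Let $\cale$ be a multistage scoring rule, let $0<\varepsilon<1$, and let $N$ denote
the number of votes in the input.
\begin{enumerate}
\item If $\kappa$ is polynomially large, it is NP-hard to distinguish profiles in
which one added vote makes $p$ win every run from profiles in which $p$ wins no run
after any $N^{1-\varepsilon}$-modification.
\item If the number of rounds is polynomially large, it is NP-hard to
distinguish, among profiles in which every run elects $q\neq p$, those in which
replacing one vote makes $p$ win every run from those in which $q$ wins every run
after every $N^{1-\varepsilon}$-modification.
\end{enumerate}
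\end{corollary}

Thus, for the elimination version of any scoring rule with nontrivial vectors,
the smallest manipulating coalition, the cost of bribery, and the margin of
victory are all NP-hard to approximate within $N^{1-\varepsilon}$.

We give the algorithms in Section~\ref{s:algorithms} and the reductions in
Section~\ref{s:hardness}, and combine them in Section~\ref{s:proof}.

\subsection{Algorithmic Results}\label{s:algorithms}

A rule of small capacity has few runs that the manipulator could bring about. The
difficulty is to find one vote that acts correctly in all rounds of a given
run. It turns out that she can always rank the candidates who leave first as low
as possible.

We use two standard facts. In a bipartite graph, the subsets of one side that
can be matched into the other side are the independent sets of a matroid
\citep{ef}. In a matroid with distinct weights, for every $t$, the $t$th heaviest
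element of the maximum-weight basis is at least as heavy as the $t$th heaviest
element of any other basis \citep{gale}.

\begin{theorem}\label{t:algorithm}
Let $\cale$ be a multistage scoring rule. Up to factors polynomial in the input
size, $\cale$-Manipulation is solvable in time $m^{O(\kappa(m))}$ and $\cale$-Winner is
solvable in time $m^{\kappa'(m)}$.
\end{theorem}

\begin{proof}
Given $S_i$, we can specify $S_{i+1}$ by listing the $e_i$ candidates who leave or
the $r_{i+1}$ who stay. So there are at most $m^{\kappa'(m)}$ chains, and for the
winner problem we test them all.

For manipulation there is a third way to specify $S_{i+1}$. Let
$d=\spread(\alpha^i)$. The first $d$ and the last $d$ members of $S_i$ in the
manipulator's vote determine all scores in round $i$, and hence $S_{i+1}$. Using
the best of the three descriptions in each round, we list at most
$m^{2\kappa(m)}$ chains, which include every run she can bring about. It remains to
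test whether a given chain ending in $\{p\}$ is produced by some vote.

In round $i$, let the \emph{key} of candidate $c$ at position $t$ be the pair
consisting of $c$'s score from $V$ plus $\alpha^i_t$, and $c$'s tie-breaking priority.
Keys are compared lexicographically. The round has the desired outcome if and
only if one of the at most $m^2$ possible keys is a threshold that the members of
$S_{i+1}$ reach and the other members of $S_i$ do not. We try all choices of
thresholds; there are at most $m^{2k}\le m^{2\kappa(m)}$. Since keys are
nonincreasing in $t$, each choice gives a system of the form
\begin{align*}
\pos_v(c,S_i)&\le U_i(c) && \text{for $1\le i\le k+1$ and $c\in S_i$},\\
\pos_v(c,S_i)&\ge \ell(c) && \text{for $1\le i\le k$ and $c\in S_i\setminus S_{i+1}$}.
\end{align*}
We solve any such system in polynomial time, by recursion on $k$. The case $k=0$ is
trivial.

For $k\ge1$, let $E=S_1\setminus S_2$. Each $c\in E$ needs its own position between
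$\ell(c)$ and $U_1(c)$. If there is no such matching, we reject. Otherwise, the sets
of positions that $E$ can occupy are the bases of a matroid. By weighted matching
we find the basis $P$ with the largest sum. Let $\pi_1<\dots<\pi_{r_2}$ be the
positions outside $P$. By Gale's theorem, each initial segment of the positions
contains at most as many elements of $P$ as of any other basis. So $\pi_t$ is at most
the $t$th smallest position outside any other basis.

Given any solution, we can therefore move $E$ to $P$ while keeping the order of
$S_2$. No member of $S_2$ moves to a later position, and the rounds after the first
are unaffected. So we may assume that $E$ occupies $P$. For $c\in S_2$, the condition
$\pos_v(c,S_1)\le U_1(c)$ then becomes
$\pos_v(c,S_2)\le|\{t\mid\pi_t\le U_1(c)\}|$. We merge this bound into $U_2(c)$ and
obtain a system of the same form for $S_2\supset\dots\supset S_{k+1}$.
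\end{proof}

\subsection{Hardness Results}\label{s:hardness}

We reduce from SAT. A \emph{formula} $\Phi$ is in conjunctive normal form, with
$n\ge2$ variables and at least one clause. Its \emph{size} $s$ is the number of
variables plus the number of clauses.

\subsubsection{Constructing Elections for All Rounds at Once}

A \emph{weighting} is a function $w\colon C\times C\to\mathbb Z$ with
$w(c,d)=-w(d,c)$. For $c\in S\subseteq C$, let
\[
\lev_w(c,S)=\sum_{d\in S}w(c,d).
\]
The levels in any set $S$ sum to zero. If $w$ lists the pairwise majority margins
of a profile, then the levels order the candidates as their Borda scores do.

We describe weightings by statements of the form ``$c$ \emph{takes} $\mu$ from $d$.''
Starting from zero, each statement adds $\mu$ to $w(c,d)$ and subtracts $\mu$ from
$w(d,c)$. The \emph{lexicographic combination} of weightings $w^1,\dots,w^t$ is
$\sum_i\Lambda^{t-i}w^i$, where $\Lambda=1+2m\max_{i,c,d}|w^i(c,d)|$. Its levels
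compare candidates first by $w^1$, then by $w^2$, and so on. We only use $t\le4$, so
polynomially bounded weights remain polynomially bounded.

We want a profile whose scores follow the levels on all sets that a count can
reach. These sets will have the following form.

\begin{definition}
A \emph{frame} $(C,L,\cald)$ consists of a candidate set $C$, a nonempty set
$L\subseteq C$, and an explicit list $\cald$ of subsets of $C\setminus L$. Let
$\nu=|L|+1$. A set $S\subseteq C$ with $|S|\ge2$ is \emph{admissible} if
$S\setminus L\in\cald$ and, in addition, $S\cap L=\emptyset$ or
$|S\setminus L|\ge2\nu^4+2$.
\end{definition}

So the members of $L$ may be present in any combination, as long as many other
candidates remain. We regard permutations of $L$ as permutations of $C$ that fix all
other candidates. A weighting $w$ is \emph{invariant} under $\gamma$ if
$w(\gamma c,\gamma d)=w(c,d)$ for all $c$ and $d$.

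\begin{restatable}{lemma}{realize}\label{l:realize}
Suppose we are given a frame $(C,L,\cald)$, weightings $w_0,\dots,w_J$ in unary, and
explicitly listed groups $\Gamma_0,\dots,\Gamma_J$ of permutations of $L$, all of the
same order, such that $w_i$ is invariant under $\Gamma_i$. Let $w=w_0+\dots+w_J$. We
can compute in polynomial time a profile $V_1$ with the following property. Let
$B\ge1$ and let $V$ consist of $B$ copies of $V_1$. For every admissible set $S$, every
nontrivial scoring vector of length $|S|$, and all $c,d\in S$:
\begin{enumerate}
\item If $\lev_w(c,S)>\lev_w(d,S)$, then in every $B$-modification of $V$, $c$ has a
higher score in $S$ than $d$.
\item If each $\Gamma_i$ contains some $\gamma$ with $\gamma S=S$ and $\gamma c=d$, then
in $V$, $c$ and $d$ have the same score in $S$.
\end{enumerate}
\end{restatable}

The first property fixes the course of the count. The second gives the exact
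ties that a single voter can break. The scoring vectors are not part of the
input. The reason is that swapping two neighbors at a uniformly random position
moves, on average, $\frac1{r-1}\sum_t(\alpha_t-\alpha_{t+1})=\frac{\alpha_1-\alpha_r}{r-1}$
points, whatever the shape of the vector.

\subsubsection{``Many'' Rounds}

Our first partial reduction lets the manipulator choose one truth value at a
time. Each choice is a tie between two ``switch'' candidates. The outcome is copied
to another pair, and then the surviving switch candidate is removed too, which
frees her ballot for the next choice. This plan follows the proofs of \citet{bo}
and \citet{dnw} for plurality and veto. We carry it out with levels alone.

\begin{theorem}\label{t:many}
Given a formula $\Phi$ of size $s$ and round sizes $r_1>\dots>r_{k+1}=1$ in unary with
$k\ge600s^4$, we can compute in polynomial time a set $C$ of $m=r_1$ candidates,
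distinct $p,q\in C$, and a profile $V_1$ with the following property. For every
$B\ge1$ and every choice of nontrivial scoring vectors, the profile $V$ consisting of
$B$ copies of $V_1$ satisfies:
\begin{enumerate}
\item If $\Phi$ is unsatisfiable, every run on every $B$-modification of $V$ elects $q$.
\item For every assignment $\beta$ there is a vote $v_\beta$, computable in polynomial
time given $\beta$ and the scoring vectors, such that all runs on $V+v_\beta$, and at
least one run on $V$, elect $p$ if $\beta$ satisfies $\Phi$ and elect $q$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Candidates.} For each variable $j$ there are a \emph{switch pair}
$\{u_j^0,u_j^1\}$ and a \emph{variable pair} $\{x_j^0,x_j^1\}$. For each clause $K$ there
is a \emph{clause pair} $\{y_K^0,y_K^1\}$. Let $L$ be the union of these pairs, so
$\nu=2n+2s+1\le4s$. There is one more pair, $\{p,q\}$.

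We form a list $G_1,\dots,G_T$ of pairs. For $j=1,\dots,n$, it contains switch pair
$j$, variable pair $j$, and switch pair $j$ again. Then come the clause pairs, and
finally $\{p,q\}$. So $T=2n+s+1\le3s$. Entry $G_h$ is handled in rounds $3h-2$,
$3h-1$, and $3h$. Round $3h-1$ is called \emph{active}, and it will remove one member
of $G_h$.

For each round $i\le3T$ there is a set $F_i$ of \emph{fillers}, of size $e_i-1$ if the
round is active and of size $e_i$ otherwise. In the latter case we fix a member
$f_i\in F_i$. The remaining candidates form the set $I$ of \emph{idle} candidates. We
have
\[
|I|=r_{3T+1}-s-1\ge k-3T-s\ge600s^4-10s\ge2\nu^4+2,
\]
and in particular $|I|>T>s$. Fix a candidate $a\in I$.

For $i\le3T+1$, a set is \emph{regular for round $i$} if it arises from $C$ by
deleting $F_1,\dots,F_{i-1}$ and, for each $h$ with $3h-1<i$, one further member of
$G_h$.

\smallskip
\emph{Weights.} Let $w$ be the lexicographic combination of the following three
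weightings, in the order given. Put $M=2m$. The \emph{clock weighting} is this:
\begin{itemize}
\item If round $i<3T$ is not active, each member of $F_{i+1}$ takes $M+2$ from $f_i$.
\item For each $h$, each member of $G_h$ takes $M$ from $f_{3h-2}$. Each $f\in F_{3h}$
takes $\mu_f$ from each member of $G_h$, where the $\mu_f\ge2$ are integers with
$\sum_{f\in F_{3h}}\mu_f=M$.
\item The filler $f_{3T}$ takes $M$ from each nonfiller other than $a$.
\item Finally, each $f\in F_i$ takes from $a$ the (possibly negative) amount that
makes its clock level $-2M-1$ in the regular sets for round $i$. This is well
defined, since the two members of each pair are treated alike.
\end{itemize}
The \emph{order weighting} is $\rho(c)-\rho(d)$, where $\rho$ is $0$ on $L$ and on the
fillers, numbers the idle candidates $1,\dots,|I|$, and is $m$ on $p$ and $q$. Its
levels order every set by $\rho$. The \emph{logic weighting} is this:
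\begin{itemize}
\item For each $j$ and $b$, $x_j^b$ takes $1$ from $u_j^b$.
\item For each clause $K$, $y_K^0$ takes $1$ from $a$. Whenever setting variable $j$ to
$b$ satisfies $K$, $y_K^1$ takes $2$ from $x_j^b$, and $x_j^b$ takes $2$ from $a$.
\item Candidate $p$ takes $1$ from $a$. For each clause $K$, $q$ takes $2$ from $y_K^0$,
and $y_K^0$ takes $2$ from $a$.
\end{itemize}

For $1\le j\le n$, let $w_j$ be the part of $w$ in which $x_j^0$ and $x_j^1$ take from
$u_j^0$ and $u_j^1$, and let $w_0=w-\sum_{j\ge1} w_j$. Let $\tau_j$ swap $u_j^0$ and $u_j^1$,
let $\xi_j$ swap $x_j^0$ and $x_j^1$, and let $\bar\tau_j=\prod_{j'\ne j}\tau_{j'}$. The
groups $\Gamma_0=\langle\tau_1,\bar\tau_1\rangle$ and
$\Gamma_j=\langle\tau_j\xi_j,\bar\tau_j\rangle$ have order $4$, and they leave $w_0$ and
$w_j$, respectively, invariant.

Let $\cald$ contain all unions of a set $F_i\cup\dots\cup F_{3T}$ with $i\le3T+1$, a set
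$\{c\in I\mid\rho(c)\ge t\}$ with $t\le|I|+1$, and a subset of $\{p,q\}$. All regular
sets are admissible. We obtain $V_1$ from Lemma~\ref{l:realize}.

\smallskip
\emph{The clock.} Let $S$ be regular for round $i\le3T$. We determine the clock levels
in $S$.
\begin{itemize}
\item The members of $F_i$ have level $-2M-1$.
\item A nonfiller $c\ne a$ has level $-2M$ if $c\in G_h$ for some $h$ with
$i\in\{3h-1,3h\}$, and level $-M$ otherwise. Indeed, what $c\in G_h$ takes from
$f_{3h-2}$ cancels what $F_{3h}$ takes from $c$, except in those two rounds.
\item Let $f\in F_{i'}$ with $i'>i$. Its level exceeds $-2M-1$ by the sum of its clock
weights against the candidates deleted in rounds $i,\dots,i'-1$. If $i'=3h-1$, this
sum is $M+2$. If $i'=3h-2$, it is $M+2$ or $2$, since at most one member of $G_h$ is
deleted before round $i'$. If $i'=3h$, it is $\mu_f$ or $2\mu_f$, plus an amount between
$0$ and $MT$ if $f=f_{3T}$. So $f$ has level at least $-2M+1$. Its level is negative if
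$f\neq f_{3T}$, and is at most $MT$ if $f=f_{3T}$.
\item Since the levels sum to zero, $a$ has level at least $M(|I|-1)-MT\ge0$.
\end{itemize}
So the members of $F_i$ are strictly below all others. If $i=3h-1$, the members of
$G_h\cap S$ come next, and they are strictly below the rest. By induction and
Lemma~\ref{l:realize}, in every run on every $B$-modification of $V$, the set $S_i$ is
regular for round $i$ for all $i\le3T+1$.

After round $3T$ no filler is left, so the clock weighting vanishes and the order
weighting decides. The remaining members of $L$ leave first, and the idle
candidates follow in order. All sets that occur are admissible, since $I$ is
complete as long as a member of $L$ remains. The run therefore elects the member
of $\{p,q\}$ that survives round $3T-1$.

\smallskip
\emph{The logic.} Consider any such run, and let $u_j^{\beta_j}$ be the survivor of the
first active round of switch pair $j$. Two members of a pair have equal clock
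levels and equal order levels, so we compare their logic levels.

In the active round of variable pair $j$, the only member of switch pair $j$ present
is $u_j^{\beta_j}$, and all clause pairs are complete. So $x_j^{\beta_j}$ has logic level
$1$, its partner has level $0$, and $x_j^{\beta_j}$ survives. In the active round of
clause $K$, the level of $y_K^0$ is $1$, and the level of $y_K^1$ is twice the number of
literals of $K$ that $\beta$ makes true. So $y_K^0$ survives if and only if $\beta$
violates $K$. In round $3T-1$, the level of $p$ is $1$, and the level of $q$ is twice the
number of violated clauses. Hence the run elects $p$ if $\beta$ satisfies $\Phi$, and
elects $q$ otherwise. This proves the first claim.

\smallskip
\emph{The choices.} Let $i_j$ be the first active round of switch pair $j$, and let $S$
be regular for that round. Then $S$ contains switch pair $j$ and variable pair $j$,
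and it contains both or neither of the members of every other switch pair. So
each of $\tau_1\bar\tau_1\in\Gamma_0$, $\tau_j\xi_j\in\Gamma_j$, and
$\bar\tau_{j'}\in\Gamma_{j'}$ for $j'\notin\{0,j\}$ fixes $S$ and maps $u_j^0$ to $u_j^1$. By
Lemma~\ref{l:realize}, these two candidates tie in $V$. Thus every assignment $\beta$
arises in some run on $V$.

Fix $\beta$. It determines the sets $S_1,\dots,S_{3T+1}$ of such a run. For each $j$,
choose $t_j$ with $\alpha^{i_j}_{t_j}>\alpha^{i_j}_{t_j+1}$. To build $v_\beta$, start with any
order of the candidates outside the switch pairs. For $j=n,n-1,\dots,1$, insert
$u_j^{\beta_j}$, directly followed by its partner, so that exactly $t_j-1$ members of
$S_{i_j}$ precede them. This is possible, since all other members of $S_{i_j}$ have
been placed. The candidates inserted afterwards are not in $S_{i_j}$. So $v_\beta$
breaks the tie in round $i_j$ in favor of $u_j^{\beta_j}$. By induction on $j$, every run
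on $V+v_\beta$ follows $\beta$. This proves the second claim.
\end{proof}

\subsubsection{``Few'' Rounds}

If the capacity is large but the rounds are few, some round has large capacity.
There the manipulator can choose all truth values at once. A later round then
checks all clauses at once.

\begin{theorem}\label{t:few}
Given a formula $\Phi$ of size $s$, round sizes $r_1>\dots>r_{k+1}=1$ in unary, and
rounds $i<i'$ with $e_i\ge3s$, $e_{i'}\ge2s$, and $r_{i'}\ge1300s^4$, we can compute in
polynomial time a set $C$ of $m=r_1$ candidates, $p\in C$, and a profile $V_1$ with the
following property. For every $B\ge1$ and every choice of nontrivial scoring
vectors, the profile $V$ consisting of $B$ copies of $V_1$ satisfies:
\begin{enumerate}
\item If $\Phi$ is unsatisfiable, no run on any $B$-modification of $V$ elects $p$.
\item If $\Phi$ is satisfiable, some run on $V$ elects $p$. If moreover
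$\spread(\alpha^i)\ge s$, there is a vote $v$ such that every run on $V+v$ elects $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Candidates.} Let $X$ be the set of the $2n$ literals. Let $Q$ be the family of $s$
subsets of $X$ that consists of the clauses and the $n$ pairs of complementary
literals. A set of $n$ literals meets every member of $Q$ if and only if it is the
set of true literals of a satisfying assignment.

The candidates are $p$, the members of $X$ and of $Q$, a set $H$ of $2n-1$ helpers, and
for each round $t$ a set $F_t$ of fillers. Here $|F_i|=e_i-(3n-1)$,
$|F_{i'}|=e_{i'}-(n+s)$, and $|F_t|=e_t$ for all other $t$. This makes $m$ candidates.
Both $F_i$ and $F_{i'}$ are nonempty; fix $z\in F_i$ and $z'\in F_{i'}$.

Let $L=X\cup Q\cup H$, so $\nu=4n+s\le5s$. Let $\cald$ consist of the sets
$\{p\}\cup F_t\cup\dots\cup F_k$. For $t\le i'$, such a set has at least
$r_{i'}-2s\ge2\nu^4+2$ members.

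\smallskip
\emph{Weights.} Let $w$ be the lexicographic combination of $w^1,\dots,w^4$, defined as
follows.
\begin{itemize}
\item In $w^1$, each $c\ne z$ takes from $z$ the amount $t-3m$ if $c\in F_t$ with $t<i$,
the amount $0$ if $c\in F_i\cup H$, the amount $1$ if $c\in X$, and the amount $2$
otherwise.
\item In $w^2$, each $c\ne z'$ takes from $z'$ the amount $t-3m$ if $c\in F_t$ with
$t<i'$, the amount $0$ if $c\in F_{i'}\cup H\cup X$, the amount $1$ if $c\in Q\cup\{p\}$,
and the amount $2$ otherwise.
\item In $w^3$, $z'$ takes $1$ from $p$. Moreover, for each $K\in Q$ and $x\in K$ we fix a
bijection $\eta\colon X\to H\cup\{K\}$ with $\eta(x)=K$, and let each $x'\in X$ take $2$
from $\eta(x')$.
\item $w^4(c,d)=\rho(c)-\rho(d)$, where $\rho$ is $0$ on $L$, $t$ on $F_t$, and $m$ on $p$.
\end{itemize}
Let $\theta$ be a cyclic permutation of $X$. The part of $w$ contributed by one pair
$(K,x)$ is invariant under the permutation that acts as $\theta$ on $X$ and as
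$\eta\theta\eta^{-1}$ on $H\cup\{K\}$. What remains of $w$ after subtracting all these
parts is invariant under $\theta$. Each of these permutations generates a group of
order $2n$ that is transitive on $X$. We apply Lemma~\ref{l:realize} to this
decomposition and obtain $V_1$.

\smallskip
\emph{Correctness.} Consider a run on a $B$-modification of $V$. All sets to which we
apply the lemma below are admissible by the choice of $\cald$.

While $z$ is present, the $w^1$-level of any other candidate is the amount it takes
from $z$, and the level of $z$ is at least $-2m$. Since $t-3m<-2m$, each round $t<i$
removes $F_t$. In round $i$, the $e_i-n$ members of $F_i\cup H$ have $w^1$-level at most
$0$, the literals have level $1$, and all others have level $2$. So this round removes
$F_i\cup H$ and exactly $n$ literals. Let $X'$ be the set of the $n$ surviving literals.

From now on $w^1$ vanishes. By the same argument for $w^2$, each round $t$ with
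$i<t<i'$ removes $F_t$. The survivors of round $i'$ are the $r_{i'+1}-1$ fillers of
later rounds and exactly one member of $Q\cup\{p\}$. In that round, the $w^3$-level of
$p$ is $-1$, and the $w^3$-level of $K\in Q$ is $-2|K\cap X'|$. So $p$ survives if and only
if $X'$ meets every member of $Q$. If $p$ survives, only $w^4$ is left, the fillers leave
in order, and $p$ wins. This proves the first claim.

In round $i$ all of $L$ is present, so by Lemma~\ref{l:realize} all literals tie in
$V$. Hence any $n$ of them survive in some run on $V$. Finally, let
$\spread(\alpha^i)\ge s\ge n$. Given a satisfying assignment, let $v$ rank its true
literals first and its false literals last. In round $i$, this vote gives every
true literal more points than every false one. So exactly the true literals
survive, and $p$ wins.
\end{proof}

\subsection{Proof of the Main Theorems}\label{s:proof}

We first check that the two partial reductions cover every schedule of large
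capacity. Let $c_0=600\cdot2500$.

\begin{lemma}\label{l:cover}
If $\kappa'(m)\ge c_0s^9$, then the schedule for $m$ candidates has $k\ge600s^4$ rounds,
or it has rounds $i<i'$ as required in Theorem~\ref{t:few}. If $\kappa(m)\ge c_0s^9$,
then in the second case we can also ensure that $\spread(\alpha^i)\ge s$.
\end{lemma}

\begin{proof}
Suppose that $k<600s^4$. Then some round $i$ contributes at least $2500s^5$ to the sum
that defines $\kappa'(m)$ or $\kappa(m)$, respectively. This gives the bounds on $e_i$
and on the spread, and it gives $r_{i+1}\ge2500s^5$. The rounds that remove fewer
than $2s$ candidates each remove fewer than $1200s^5$ candidates in total. So some
round $i'>i$ has $e_{i'}\ge2s$, and the first such round has $r_{i'}\ge1300s^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classification}]
We treat manipulation; the proof for the winner problem is the same with $\kappa'$.
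The first part follows from Theorem~\ref{t:algorithm}.

If $\kappa$ is unbounded, we can reduce SAT to $\cale$-Manipulation as follows. Given
a formula of size $s$, compute schedules until the least $m$ with $\kappa(m)\ge c_0s^9$
is found. By Lemma~\ref{l:cover}, Theorem~\ref{t:many} or Theorem~\ref{t:few}
applies. Output the resulting election, with $B=1$ and any tie-breaking order. This
takes time polynomial in $m$ and the length of the formula. If $\kappa$ is
polynomially large, then $m$ is polynomial in $s$, which proves the second part.

For the third part, let $\delta$ be as in (H). Suppose that SAT reduces to
$\cale$-Manipulation in time $N^c$, but $\kappa$ is not polynomially large. Fix
$0<\gamma<\delta/c$. For infinitely many $m_0$, we have $\kappa(m)<m_0^\gamma$ for all
$m\le m_0$. Let $N=\lfloor m_0^{1/c}\rfloor$. The assumed reduction, followed by the
algorithm of Theorem~\ref{t:algorithm}, decides all formulas of length at most $N$
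in time $m_0^{O(m_0^\gamma)}$. For large $m_0$ this is less than $2^{N^\delta}$,
contradicting (H).

Now suppose that $\cale$-Manipulation is solvable in time $2^{O((\log N')^c)}$ on
inputs of length $N'$, where $c\ge1$, but $\kappa$ is not polylogarithmic. Fix
$0<\gamma<\delta/c$. For infinitely many $m_0$, the number
$N=\lceil(\log_2 m_0)^{1/\gamma}\rceil$ satisfies $\kappa(m_0)\ge c_0N^9$. A formula of
length at most $N$ has size at most $N$, so on it our reduction uses at most
$m_0\le2^{N^\gamma}$ candidates. Together with the assumed algorithm, it decides all
these formulas in time $2^{O(N^{\gamma c})}$. This again contradicts (H).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dichotomy}]
Let $f(r)$ be nontrivial for all $r\ge r_0$. By repeating a clause we may assume that
$s\ge r_0$. Apply Theorem~\ref{t:many} with $m=600s^4+1$ and $B=1$, and use a
tie-breaking order that favors larger values of the function $\rho$ from its proof.

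In that proof, all of $L$ and one of $p$ and $q$ leave while the more than $s$ idle
candidates are all present. This happens before any trivial vector is used. So if
$\Phi$ is unsatisfiable, $p$ loses. If $\Phi$ is satisfiable, then in the runs given by
the theorem $p$ outlasts $q$ and $L$, and each later nontrivial round removes the
candidate with the least value of $\rho$. A trivial round permits the same removal,
and the tie-breaking order selects it. So $p$ wins.

If a pure generator has one nontrivial vector, then all its longer vectors are
nontrivial, and the above applies. If all its vectors are trivial, every candidate
wins some run, and the selected run does not depend on the votes. Then both
problems are in P.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gap}]
Let $N_1=|V_1|$ and $B=(2N_1)^{\lceil1/\varepsilon\rceil}$, which is polynomially
bounded. Every $N\le BN_1+1$ satisfies $N^{1-\varepsilon}<B$. For the first part, use
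the reduction from the proof of Theorem~\ref{t:classification} with this $B$.

For the second part, choose a polynomially bounded $m$ for which
Theorem~\ref{t:many} applies. We may assume that the all-false assignment $\beta$ does
not satisfy $\Phi$. Output $V+v_\beta$, on which every run elects $q$. If $\beta'$
satisfies $\Phi$, then replacing $v_\beta$ by $v_{\beta'}$ makes $p$ win every run. If $\Phi$
is unsatisfiable, then $q$ still wins every run after any $B-1$ further changes,
since the result is a $B$-modification of $V$.
\end{proof}

\appendix

\section*{Appendix}

\section{Omitted Proofs from Section~\ref{s:main}}

We prove Lemma~\ref{l:realize}. That scoring rules can give wildly different
outcomes on different subsets of the candidates is classical \citep{saari}. Our
concern is to control these outcomes with a small profile that can be computed
efficiently.

The profile containing all $m!$ votes treats the members of every subset equally.
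Any profile that does so exactly has exponential size, even if only first places
are counted \citep{bcfm}. We therefore approximate. Section~\ref{a:sampling}
shows how to imitate a uniformly random vote on polynomially many events.
Section~\ref{a:balanced} shows that polynomially many events suffice to control
all admissible sets. As in the construction of approximately min-wise independent
families by \citet{indyk}, we rely on limited independence.
Section~\ref{a:realize} then transfers points by swaps, following \citet{hhs}.

\subsection{Imitating a Random Vote}\label{a:sampling}

The following is the standard method of conditional expectations, applied to
balancing vectors \citep{as}.

\begin{lemma}\label{l:sampling}
Let $A_1,\dots,A_Z$ be events about a uniformly random order of $m$ items. Suppose
that the probability of each event, conditioned on any prefix of the order, can be
computed in time polynomial in $m$. Given $\delta>0$ and $N\ge Z/\delta^2$, we can
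compute in time polynomial in $m$, $Z$, and $N$ a list of $N$ orders in which the
relative frequency of each event is within $\delta$ of its probability.
\end{lemma}

\begin{proof}
For an order $v$, let $z(v)\in[-1,1]^Z$ have the entries
$\mathbf 1[v\in A_j]-\Pr[A_j]$. We choose the orders one at a time. Let $y$ be the sum
of $z$ over the orders chosen so far. For random $v$, the inner product
$\langle y,z(v)\rangle$ has expectation zero. We fix $v$ position by position without
ever increasing the conditional expectation, and so obtain an order with
$\langle y,z(v)\rangle\le0$. Then $\|y+z(v)\|_2^2\le\|y\|_2^2+Z$. After $N$ steps, each
entry of $y$ has absolute value at most $\sqrt{NZ}\le\delta N$.
\end{proof}

\subsection{Votes That Are Balanced on All Admissible Sets}\label{a:balanced}

We use Markov's inequality for polynomials \citep[see][]{be}: If $\psi$ is a real
polynomial of degree at most $\nu$, then on any interval of length $R$ we have
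$\max|\psi'|\le(2\nu^2/R)\max|\psi|$.

\begin{lemma}\label{l:balanced}
Given a frame $(C,L,\cald)$, distinct $c,d\in C$, and $0<\varepsilon<1$, we can compute a
profile $U$ in time polynomial in $m$, $|\cald|$, and $1/\varepsilon$ such that the
following holds for a vote $v$ drawn uniformly from $U$. For every admissible set
$S$, with $r=|S|$:
\begin{enumerate}
\item[(a)] For $e\in S$ and $1\le t\le r$, the probability that $\pos_v(e,S)=t$ is
within $\varepsilon$ of $1/r$.
\item[(b)] If $c,d\in S$ and $1\le t<r$, the probability that $d$ directly precedes $c$
in $v$ and $\pos_v(d,S)=t$ is within $\varepsilon$ of $1/(m(r-1))$.
\end{enumerate}
The number of votes in $U$ does not depend on $c$ and $d$.
\end{lemma}

\begin{proof}
Let $L'=L\setminus\{c,d\}$. For admissible $S$, put $X=S\cap L'$ and $D=S\setminus L'$.
There are at most $4|\cald|$ possibilities for $D$, and $X\ne\emptyset$ implies
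$|D|\ge2\nu^4+2$.

A vote is determined by its order $\sigma$ on $L'$ and its \emph{pattern} $\pi$, which is
the vote with each member of $L'$ replaced by a blank. For a uniformly random vote,
$\sigma$ and $\pi$ are independent and uniform, and (a) and (b) hold without error. We
first replace $\sigma$, and then $\pi$, by a draw from a short list.

\smallskip
\emph{Step 1: The order of $L'$.} Let $h$ be the least integer with
$\nu^{-h}\le\varepsilon/8$, so that $\nu^h\le8\nu/\varepsilon$. Let
$\delta=\varepsilon/(8\nu^{h+1})$. Call an event \emph{basic} if it prescribes the
positions in $\sigma$ of at most $h$ members of $L'$. There are at most $2\nu^{2h}$ basic
events, which is polynomially many. By Lemma~\ref{l:sampling} we compute a list
$\Sigma$ of orders of $L'$ that matches the probability of each basic event within
$\delta$. We claim that (a) and (b) hold with error $\varepsilon/2$ if $\sigma$ is drawn
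from $\Sigma$ and $\pi$ is independent and uniform.

If $X=\emptyset$, the events depend only on $\pi$, and there is no error. So let
$X\ne\emptyset$, and consider (a). Put
\[
\ell=|L'\cup\{e\}|\le\nu\qquad\text{and}\qquad R=|D\setminus\{e\}|\ge2\nu^4.
\]
Let $j=\pos_v(e,L'\cup\{e\})$. Let $y$ and $A$ be the numbers of members of $X$ and of
$D$, respectively, that precede $e$. Then $\pos_v(e,S)=1+y+A$.

The order of $L'\cup\{e\}$ determines $j$ and $y$. Given this order, all ways of
interleaving $L'\cup\{e\}$ with $D\setminus\{e\}$ are equally likely, because $\pi$ is
uniform and independent of $\sigma$. Hence, for $0\le x\le R$, the conditional
probability that $A=x$ is
\[
\psi_j(x)=\binom{x+j-1}{j-1}\binom{R-x+\ell-j}{\ell-j}\bigg/\binom{R+\ell}{\ell}.
\]
We view $\psi_j$ as a polynomial in $x$ of degree $\ell-1$. It vanishes at
$-1,\dots,-(j-1)$ and at $R+1,\dots,R+\ell-j$. So it gives the correct probability for
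all integers from $-(j-1)$ to $R+\ell-j$. The number $t-1-y$ always lies in this range,
since $y\le j-1$, $|X\setminus\{e\}|-y\le\ell-j$, and $0\le t-1\le R+|X\setminus\{e\}|$.
Therefore
\begin{equation}\label{e:expectation}
\Pr[\pos_v(e,S)=t]=\mathbb E[\psi_j(t-1-y)].
\end{equation}
This holds both when $\sigma$ is drawn from $\Sigma$ and when $\sigma$ is uniform. In the
latter case the value is $1/r$.

For real $x\in[-\ell,R+\ell]$ we have $|x|+|R-x|\le R+2\ell$. Using the binomial theorem
and $\binom{R+\ell}{\ell}\ge R^\ell/\ell!$, we get
\[
|\psi_j(x)|
\le\frac{(|x|+\ell)^{j-1}(|R-x|+\ell)^{\ell-j}}{(j-1)!\,(\ell-j)!}\cdot\frac{\ell!}{R^\ell}
\le\frac{\ell\,(R+4\ell)^{\ell-1}}{R^\ell}
\le\frac{\nu}{R}\exp\Bigl(\frac{4\nu^2}{R}\Bigr)\le1.
\]
By repeated use of Markov's inequality, the $i$th derivative of $\psi_j$ is bounded in
absolute value on this interval by $(2\nu^2/R)^i\le\nu^{-2i}$. As $0\le y<\ell\le\nu$,
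Taylor expansion at $t-1$ gives
\begin{equation}\label{e:taylor}
\Bigl|\psi_j(t-1-y)-\sum_{i<h}b_{j,i}\,y^i\Bigr|\le\nu^{-h},
\end{equation}
where the coefficients do not depend on $y$ and satisfy $|b_{j,i}|\le\nu^{-2i}$.

Fix $j_0$ and $i<h$. The random variable $\mathbf 1[j=j_0]\,y^i$ is a sum of at most
$\nu^i$ indicators of events of the form ``$j=j_0$, and $x_1,\dots,x_i$ all precede
$e$,'' with $x_1,\dots,x_i\in X$. If $e\in L'$, such an event concerns the positions in
$\sigma$ of at most $h$ candidates, so it is a disjoint union of at most $\nu^h$ basic
events. If $e\notin L'$, then $j$ depends only on $\pi$. Given $j=j_0$, the event says that
$x_1,\dots,x_i$ are among the first $j_0-1$ candidates of $\sigma$, which is again such a
union. In both cases, drawing $\sigma$ from $\Sigma$ instead of uniformly changes the
probability by at most $\nu^h\delta$.

By \eqref{e:expectation} and \eqref{e:taylor}, the error in (a) is thus at most
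\[
2\nu^{-h}+\sum_{j_0=1}^{\ell}\sum_{i<h}\nu^{-2i}\,\nu^i\,\nu^h\delta
\le2\nu^{-h}+2\nu^{h+1}\delta\le\varepsilon/2.
\]

For (b), the event that $d$ directly precedes $c$ depends only on $\pi$ and has
probability $1/m$. Given this event, deleting $c$ leaves a uniform pattern on
$C\setminus\{c\}$, and $\pos_v(d,S)=\pos_v(d,S\setminus\{c\})$. We apply the argument
above to $S\setminus\{c\}$ and $e=d$, where now $R=|D|-2\ge2\nu^4$. It shows that the
conditional probability of position $t$ is within $\varepsilon/2$ of $1/(r-1)$. This
proves the claim.

\smallskip
\emph{Step 2: The pattern.} Consider the events ``exactly $b$ blanks and exactly $x$
members of $D$ precede $u$,'' each with and without the added condition that $d$
directly precedes $c$. Here $0\le b,x<m$, the set $D$ is one of the at most $4|\cald|$
sets above, and $u$ is a candidate outside $L'$ or the $i$th blank for some $i$. These
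are at most $8m^3|\cald|$ events, and they depend only on $\pi$.

Their probabilities, given a prefix of a random vote, can be computed by dynamic
programming over the remaining positions. It suffices to record how many blanks
and how many members of $D$ have been placed, which of $u$, $c$, and $d$ have been
placed, whether the last item was $d$, and whether the event has already failed. By
Lemma~\ref{l:sampling} we compute a list $\Pi$ of patterns that matches the
probability of each of these events within $\varepsilon/(2m)$.

Fix $\sigma$ and $S$. The number of blanks preceding a candidate then determines how
many members of $X$ precede it. So each event in (a) and (b) is a disjoint union of
at most $m$ of the events just listed. Drawing $\pi$ from $\Pi$ therefore adds an error
of at most $\varepsilon/2$.

Let $U$ contain one vote for each pair in $\Sigma\times\Pi$. Our bounds on the numbers
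of events do not depend on $c$ and $d$, so we can choose the lengths of both lists
independently of $c$ and $d$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:realize}}\label{a:realize}

\realize*

\begin{proof}
Let $g$ be the common order of the groups, and let $W$ be the sum of all positive
values $w_i(c,d)$, over all $i$, $c$, and $d$. We may assume $W\ge1$, since otherwise
the empty profile works. Let $\varepsilon=1/(4W(m+1)m^2)$.

For distinct $c,d\in C$, take the profile $U$ from Lemma~\ref{l:balanced}, and swap $c$
and $d$ in every vote in which $d$ directly precedes $c$. Call the result $P_{c,d}$. All
these profiles have the same number $N$ of votes.

Let $S$ be admissible, let $r=|S|$, and let $\alpha$ be a nontrivial vector of length
$r$. An increasing affine map does not affect comparisons of scores, so we may
assume $\alpha_1=1$ and $\alpha_r=0$. Let $\bar\alpha$ be the mean coefficient, and let
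$\lambda=1/(m(r-1))>1/m^2$.

By Lemma~\ref{l:balanced}(a), each member of $S$ has an average score per vote of $U$
that is within $m\varepsilon$ of $\bar\alpha$. If $c$ or $d$ is not in $S$, the swaps do not
change the restrictions of the votes to $S$. Otherwise, a swap at positions $t$ and
$t+1$ of $S$ moves $\alpha_t-\alpha_{t+1}$ points from $d$ to $c$ and affects nobody else.
These differences are nonnegative and sum to $1$. So by Lemma~\ref{l:balanced}(b),
the average amount moved per vote is within $\varepsilon$ of $\lambda$. Hence the
average score of $e\in S$ in $P_{c,d}$ is within $(m+1)\varepsilon$ of
\begin{equation}\label{e:transfer}
\bar\alpha+\lambda\cdot\mathbf 1[c,d\in S]\cdot\bigl(\mathbf 1[e=c]-\mathbf 1[e=d]\bigr).
\end{equation}
A permutation $\gamma$ of $L$ maps admissible sets to admissible sets. So the profile
$\gamma P_{c,d}$, obtained by renaming the candidates, satisfies the same estimate with
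$\gamma c$ and $\gamma d$ in place of $c$ and $d$.

Let the profile $P_i$ contain $w_i(c,d)$ copies of $\gamma P_{c,d}$ for each
$\gamma\in\Gamma_i$ and each pair $(c,d)$ with $w_i(c,d)>0$. Let $P$ be the union of
$P_0,\dots,P_J$. We sum \eqref{e:transfer} and use that $w_i$ is invariant under
$\Gamma_i$. This shows that the score of $e\in S$ in $P$ is within
$NgW(m+1)\varepsilon=Ng/(4m^2)$ of
\[
Ng\bigl(W\bar\alpha+\lambda\cdot\lev_w(e,S)\bigr).
\]
Levels are integers. So a candidate with a higher level than another leads it in
$P$ by more than $Ng/(2m^2)\ge1/(2m^2)$ points.

Let $V_1$ consist of $4m^2$ copies of $P$. Then the lead in $V$ is more than $2B$.
Adding, deleting, or replacing one vote changes a difference of scores by at most
$2$. This proves the first property.

For the second, note that renaming the candidates by any $\gamma\in\Gamma_i$ leaves the
multiset $P_i$ unchanged. If $\gamma S=S$ and $\gamma c=d$, then $c$ and $d$ therefore have
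the same score in $S$ in the profile $P_i$. If this holds for every $i$, they have the
same score in $V$.
\end{proof}

\end{document}
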